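\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathcal D}

\title{Short proofs for the word problem and for\\
parabolic intersections in Dyer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Paris and Soergel proved that Tits' solution to the word problem in Coxeter groups extends to Dyer groups, and that the parabolic subgroups of a Dyer group of finite type are closed under arbitrary intersections.
We give short proofs of both theorems, starting from the defining presentation and using no outside result.
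The intersection theorem is read off from one identity for Dyer's reflection cocycle.
Its proof needs neither the solution to the word problem nor double cosets.

\smallskip\noindent
{\bf AMS Subject Classification\ \ }
Primary: 20F55, 20F36.
Secondary: 20F10.

\smallskip\noindent
{\bf Keywords\ \ }
Dyer groups, Coxeter groups, graph products, word problem, parabolic subgroups, reflection cocycle.
\end{abstract}


\section{Introduction}\label{sec1}

In a Coxeter group, and also in a graph product of cyclic groups, every word can be brought to minimal length by merging adjacent letters and applying braid or commutation relations.
This is due to Tits \cite{Tits} in the first case and to Green \cite{Green} in the second.
In both cases, parabolic subgroups intersect in parabolic subgroups.
See Solomon \cite{Solomon} and Qi \cite{Qi} for Coxeter groups, Duncan--Kazachkov--Remeslennikov \cite{DKR} for right-angled Artin groups, and Antol\'in--Minasyan \cite{AM} for graph products.

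The groups introduced by Dyer in \cite{Dyer} include these two families, and Paris--Soergel \cite{PS} establish both properties for them.
The first one, which they call \emph{Property $\DD$} and trace back to \cite{Dyer}, is \cite[Theorem 2.2]{PS}.
The second one is \cite[Theorem 2.10]{PS}.
Our purpose is to give simpler proofs of these two theorems (see Theorems \ref{thm2_1} and \ref{thm2_2}).
We do not discuss the results of \cite{PS} on quasi-Dyer groups.

Two other treatments are known to us.
Genevois \cite{Genevois} develops the geometry of mediangle graphs and uses it to obtain a normal form, and the theorem on the intersection of two parabolic subgroups, in the larger class of periagroups.
Cumplido--Salamero--Sartori--Soergel \cite{CSSS} deduce the intersection theorem from a standardisation property, in a paper that takes Property $\DD$ and the results of \cite{PS} on cosets as its starting point.

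The proof of the intersection theorem in \cite{PS} goes through an exchange lemma, Property $\DD$, the additivity of length on cosets, an inductive computation for shortest elements of double cosets, and a comparison of ranks.
We use none of these steps.
We take $g$ shortest in a one-sided coset $D_Yg$ and apply Dyer's cocycle to an equality $hg=gk$ with $h\in D_Y$ and $k\in D_Z$.
The terms coming from $g$ are supported outside $D_Y$, and this shows at once that $D_Y\cap gD_Zg^{-1}$ is generated by a subset of $Y$ (see Lemma \ref{lem4_1}).
As the answer is a subset of $Y$, no separate argument on ranks is needed for infinite intersections.

For Property $\DD$ we keep the plan of Tits, as \cite{PS} does.
The central step of \cite{PS} builds alternating prefixes by a second induction, with a case analysis on the position of an exchanged letter.
In a minimal counterexample the exchanged letter can only be the last one, and both the second induction and the cases disappear.

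Several ingredients are borrowed.
The cocycle and the length criterion of Lemmas \ref{lem3_1} and \ref{lem3_2} are due to Dyer \cite{Dyer}, and they extend a classical construction for Coxeter groups \cite[Ch.~IV, \S1.4]{Bourbaki}.
Lemma \ref{lem3_3} is a form of \cite[Lemma 3.2]{PS}.
The argument with the last letter is adapted from Bourbaki's proof \cite[Ch.~IV, \S1.5]{Bourbaki} of Matsumoto's theorem.
For Coxeter groups, Lemma \ref{lem4_1} is an instance of a known fact from Dyer's theory of reflection subgroups: such a subgroup meets a standard parabolic subgroup in a group generated by some of its canonical generators.
Still for Coxeter groups, Proposition \ref{prop2_3} is stated by Franzsen--Howlett \cite[Corollary 7]{FH}, and Nuida \cite[Section 3]{Nuida} uses it to treat infinite intersections much as we do.
Everything we need is proved below.

Section \ref{sec2} contains the definitions and the statements.
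In Section \ref{sec3} we construct the cocycle and prove Property $\DD$.
Section \ref{sec4} deals with parabolic subgroups, and it depends only on the part of Section \ref{sec3} that ends with Lemma \ref{lem3_2}.


\section{Definitions and statements}\label{sec2}

Our terminology is that of \cite{PS}.

\begin{defin}
Consider a simplicial graph $\Gamma$, possibly infinite, with labels $f(v)\in\N_{\ge2}\cup\{\infty\}$ on its vertices and $m(e)\in\N_{\ge2}$ on its edges.
Suppose that both ends of every edge with $m(e)>2$ have label $2$.
The \emph{Dyer group} $D$ of these data has one generator $x_v$ for each vertex $v$, and the relations
\begin{itemize}
\item[(R1)] $x_v^{f(v)}=1$, for each vertex $v$ with $f(v)<\infty$;
\item[(R2)] $x_ux_v=x_vx_u$, for each edge $e=\{u,v\}$ with $m(e)=2$;
\item[(R3)] $(x_ux_v)^{m(e)}=1$, for each edge $e=\{u,v\}$ with $m(e)>2$.
\end{itemize}
With $X=\{x_v\mid v\in V(\Gamma)\}$, we call $(D,X)$ a \emph{Dyer system}, of \emph{finite type} when $X$ is finite.
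\end{defin}

In (R3) we have $x_u^2=x_v^2=1$, so this relation is equivalent to the braid relation of length $m(e)$ used in \cite{PS}.

A \emph{syllable} is a non-trivial power of an element of $X$, and $S(X)$ is the set of syllables.
By a \emph{word} we always mean a finite sequence $w=(s_1,\dots,s_\ell)$ of syllables.
It is a word \emph{for} the element $\overline w=s_1\cdots s_\ell$ of $D$.
The \emph{syllabic length} of $g\in D$ is the least length of a word for $g$, and the words for $g$ of that length are called \emph{reduced}.
We write $w\cdot w'$ for concatenation, $w^{(i)}$ for the word $w$ with its $i$-th letter deleted, and $[s,t]_n$ for the word $(s,t,s,\dots)$ with $n$ letters.

\begin{defin}
There are two types of \emph{elementary M-operations} on words.
\begin{itemize}
\item[I.]
Replace two consecutive letters $s,t$ by the letter $st$ if $st\in S(X)$, or delete them if $st=1$.
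\item[II.]
Replace a factor $[s,t]_n$ by $[t,s]_n$, provided that $n\ge2$ and that these are reduced words for the same element.
\end{itemize}
A word is \emph{M-reduced} if no sequence of such operations makes it shorter.
We write $w\sim w'$ if a sequence of operations of type II transforms $w$ into $w'$.
\end{defin}

The operations do not change $\overline w$.
The relation $\sim$ is an equivalence relation which preserves length and is compatible with concatenation.
The first theorem is proved in Section \ref{sec3}.

\begin{thm}[Paris--Soergel {\cite[Theorem 2.2]{PS}}]\label{thm2_1}
Any Dyer system $(D,X)$ satisfies the following two conditions, which together form Property $\DD$.
\begin{itemize}
\item[(a)]
The reduced words are exactly the M-reduced words.
\item[(b)]
If $w$ and $w'$ are reduced words for the same element, then $w\sim w'$.
\end{itemize}
\end{thm}

\begin{defin}
For $Y\subset X$ we write $D_Y=\langle Y\rangle$.
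The subgroups $gD_Yg^{-1}$, with $g\in D$ and $Y\subset X$, are the \emph{parabolic subgroups} of $D$.
\end{defin}

The second theorem is proved in Section \ref{sec4}.

\begin{thm}[Paris--Soergel {\cite[Theorem 2.10]{PS}}]\label{thm2_2}
In a Dyer system of finite type, the intersection of any non-empty family of parabolic subgroups is parabolic.
\end{thm}

We derive it from the following statement, which has no finiteness hypothesis.

\begin{prop}\label{prop2_3}
Let $(D,X)$ be a Dyer system, $Y\subset X$, and $P$ a parabolic subgroup.
Then $D_Y\cap P=dD_{Y'}d^{-1}$ for some $d\in D_Y$ and some $Y'\subset Y$.
\end{prop}

In particular, finite intersections of parabolic subgroups are parabolic in every Dyer system, which is \cite[Lemma 6.2]{PS}.
The case $P\subset D_Y$ is the standardisation property of \cite{CSSS}.


\section{Dyer systems}\label{sec3}

From now on we fix a Dyer system $(D,X)$.
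The conjugates of the elements of $X$ are called \emph{reflections}, whatever their order, and $R$ denotes the set of reflections.
Let $M$ be the abelian group generated by symbols $[\rho]$, for $\rho\in R$, subject to $a[\rho]=0$ whenever $\rho^a=1$.
Thus $M$ is a direct sum of cyclic groups, one copy of $\langle\rho\rangle$ for each $\rho\in R$.
The group $D$ acts on $M$ by $g\cdot[\rho]=[g\rho g^{-1}]$.
The \emph{support} of an element of $M$ is the set of those $\rho$ at which its component is non-zero.

\begin{lem}\label{lem3_1}
There is a map $N:D\to M$ such that
\[
N(gh)=N(g)+g\cdot N(h)\quad\text{and}\quad N(x^a)=a[x]
\]
for all $g,h\in D$, $x\in X$ and $a\in\Z$.
\end{lem}

\begin{proof}
We work in $M\rtimes D$, where $(\mu,g)(\nu,h)=(\mu+g\cdot\nu,gh)$, and we check that the elements $\tilde x=([x],x)$, for $x\in X$, satisfy the relations of $D$.
Since $x$ fixes $[x]$, we have $\tilde x^a=(a[x],x^a)$, which gives (R1).
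If $xy=yx$, then $\tilde x\tilde y=([x]+[y],xy)=\tilde y\tilde x$, which gives (R2).
For (R3), suppose $x^2=y^2=r^m=1$, where $r=xy$.
Then $\tilde x\tilde y=([x]+[rx],r)$ and $r\cdot[r^ix]=[r^{i+2}x]$, hence
\[
(\tilde x\tilde y)^m=\Big(\sum_{i=0}^{2m-1}[r^ix],\,1\Big)=\Big(\sum_{i=0}^{m-1}2[r^ix],\,1\Big)=(0,1)\,,
\]
because $(r^ix)^2=1$.
So $x\mapsto\tilde x$ extends to a homomorphism $D\to M\rtimes D$.
It has the form $g\mapsto(N(g),g)$, and this map $N$ has the required properties.
\end{proof}

We write $T(g)$ for the support of $N(g)$.
Note that $T(x^a)=\{x\}$ if $x^a\neq1$, so a syllable is a power of only one element of $X$.

Let $w=(x_1^{a_1},\dots,x_\ell^{a_\ell})$ be a word for $g$.
The \emph{reflections of $w$} are
\[
\rho_i=(x_1^{a_1}\cdots x_{i-1}^{a_{i-1}})\,x_i\,(x_1^{a_1}\cdots x_{i-1}^{a_{i-1}})^{-1}\,,\qquad 1\le i\le\ell\,.
\]
By Lemma \ref{lem3_1},
\begin{equation}\label{eq3_1}
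N(g)=a_1[\rho_1]+\dots+a_\ell[\rho_\ell]\,,
\end{equation}
and each term of this sum is non-zero.
So $T(g)\subset\{\rho_1,\dots,\rho_\ell\}$, with equality if the $\rho_i$ are pairwise distinct.
Moreover, multiplying $g$ on the left by a power of $\rho_i$ changes only the $i$-th exponent:
\begin{equation}\label{eq3_2}
\rho_i^c\,g=x_1^{a_1}\cdots x_i^{a_i+c}\cdots x_\ell^{a_\ell}\quad\text{for }c\in\Z\,.
\end{equation}
In particular $w^{(i)}$ is a word for $\rho_i^{-a_i}g$.

\begin{lem}\label{lem3_2}
Let $w$, $g$ and $\rho_1,\dots,\rho_\ell$ be as above.
\begin{itemize}
\item[(1)]
If $\rho_i=\rho_j$ for some $i<j$, then there is a word for $g$, shorter than $w$, whose letters are powers of elements of $\{x_1,\dots,x_\ell\}$.
\item[(2)]
The word $w$ is reduced if and only if its reflections are pairwise distinct.
\end{itemize}
\end{lem}

\begin{proof}
(1) The word $w^{(j)}$ represents $\rho_j^{-a_j}g=\rho_i^{-a_j}g$, and its $i$-th reflection is still $\rho_i$.
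By \eqref{eq3_2}, we get a word for $g$ by replacing the $i$-th letter of $w^{(j)}$ by $x_i^{a_i+a_j}$, or by deleting it if this power is trivial.

(2) If $w$ is reduced, its reflections are distinct by (1).
If they are distinct, then $\ell=|T(g)|$, while by \eqref{eq3_1} every word for $g$ has at least $|T(g)|$ letters.
\end{proof}

\begin{lem}\label{lem3_3}
Let $w$ be a reduced word for $g$, and let $x\in X$.
Suppose that the component of $N(g)$ at $x$ is $a[x]\neq0$, as is the case when some reduced word for $g$ starts with $x^a$.
Then $(x^a)\cdot w^{(i)}$ is a reduced word for $g$, for some $i$.
\end{lem}

\begin{proof}
By Lemma \ref{lem3_2}\,(2), the terms of \eqref{eq3_1} for a reduced word are the non-zero components of $N(g)$.
This justifies the assertion about first letters.
It also gives an index $i$ with $\rho_i=x$ and $\rho_i^{a_i}=x^a$.
By \eqref{eq3_2}, $(x^a)\cdot w^{(i)}$ is a word for $g$, and it has the same length as $w$.
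\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2_1}]
We begin with (b).
Suppose that $w\not\sim w'$ are reduced words for an element $g$, with their common length $\ell$ as small as possible.
Clearly $\ell\ge2$.
By minimality, two reduced words for $g$ with the same first letter, or with the same last letter, are equivalent.
Let $s$ and $t$ be the first letters of $w$ and $w'$.

Take any word $u=(u_1,\dots,u_\ell)\sim w$.
By Lemma \ref{lem3_3}, some $(t)\cdot u^{(i)}$ is a reduced word for $g$.
It starts with $t$, so it is equivalent to $w'$, and hence not to $u$.
It therefore cannot end with $u_\ell$, which forces $i=\ell$.
This proves the first of the following rules, and the second follows by symmetry:
\begin{align*}
(u_1,\dots,u_\ell)\sim w\ &\Longrightarrow\ (t,u_1,\dots,u_{\ell-1})\sim w'\,,\\
(u_1,\dots,u_\ell)\sim w'\ &\Longrightarrow\ (s,u_1,\dots,u_{\ell-1})\sim w\,.
\end{align*}
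Start from $w$ and apply the two rules alternately.
After $\ell$ steps all the original letters have been pushed out, and from then on we obtain $[s,t]_\ell\sim w$ and $[t,s]_\ell\sim w'$ in turn.
These two alternating words are thus reduced words for $g$, so they differ by one operation of type II.
Hence $w\sim w'$, a contradiction.

We turn to (a).
A reduced word is obviously M-reduced.
Let $w$ be a word which is not reduced, and let $(x^a)\cdot u$ be its shortest non-reduced suffix, so that $u$ is reduced.
The reflections of this suffix are $x$ and the conjugates by $x^a$ of the reflections of $u$.
By Lemma \ref{lem3_2}\,(2), these conjugates are pairwise distinct and one of them equals $x$.
So $x$ is a reflection of $u$, and $x\in T(\overline u)$.
By Lemma \ref{lem3_3} and (b), $u$ is equivalent to a word starting with a power $x^b$ of $x$.
An operation of type I then applies to $(x^a,x^b)$, so $w$ is not M-reduced.
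\end{proof}


\section{Parabolic subgroups}\label{sec4}

Both Proposition \ref{prop2_3} and Theorem \ref{thm2_2} rest on the next lemma.

\begin{lem}\label{lem4_1}
Let $Y,Z\subset X$, let $g$ have minimal syllabic length in $D_Yg$, and set $P=gD_Zg^{-1}$.
Then $D_Y\cap P=D_{Y\cap P}$.
\end{lem}

\begin{proof}
No reflection $\rho_i$ of a reduced word for $g$ lies in $D_Y$, since otherwise, by \eqref{eq3_2}, $\rho_i^{-a_i}g$ would be a shorter element of $D_Yg$.
So $T(g)\cap D_Y=\emptyset$.

Let $h\in D_Y\cap P$, and write $hg=gk$ with $k\in D_Z$.
Applying $N$ to this equality gives
\[
N(h)=N(g)-h\cdot N(g)+g\cdot N(k)\,.
\]
The support of $N(g)$ avoids $D_Y$, and so does that of $h\cdot N(g)$, because $h\in D_Y$.
By \eqref{eq3_1} we have $T(k)\subset D_Z$, so the support of $g\cdot N(k)$ lies in $P$.
Therefore
\[
T(h)\cap D_Y\subset P\,.
\]

Among the words $(y_1^{b_1},\dots,y_q^{b_q})$ for $h$ with all $y_j\in Y$, choose a shortest one.
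Its reflections $\sigma_1,\dots,\sigma_q$ are pairwise distinct by Lemma \ref{lem3_2}\,(1), so they belong to $T(h)$.
They also belong to $D_Y$, hence to $P$.
Now $y_j$ is conjugate to $\sigma_j$ by an element of $\langle y_1,\dots,y_{j-1}\rangle$, so $y_1,y_2,\dots,y_q$ successively belong to $P$.
Thus $h\in D_{Y\cap P}$.
The opposite inclusion is clear.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2_3}]
Let $P=g'D_Zg'^{-1}$.
Write $g'=dg$, where $d\in D_Y$ and $g$ has minimal syllabic length in $D_Yg'$.
By Lemma \ref{lem4_1},
\[
D_Y\cap P=d\,(D_Y\cap gD_Zg^{-1})\,d^{-1}=dD_{Y'}d^{-1}\,,\quad\text{where }Y'=Y\cap gD_Zg^{-1}\,.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2_2}]
Let $H=\bigcap_{i\in I}P_i$, where the $P_i$ are parabolic.
Choose $Y\subset X$ with as few elements as possible such that $H$ lies in a conjugate of $D_Y$.
After conjugating the whole family we may suppose that $H\subset D_Y$.
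For each $i\in I$, Proposition \ref{prop2_3} gives
\[
H\subset D_Y\cap P_i=dD_{Y'}d^{-1}
\]
with $d\in D_Y$ and $Y'\subset Y$.
Since $Y$ is finite and $|Y|$ is minimal, $Y'=Y$.
So $D_Y\cap P_i=D_Y$ for all $i$, and $H=D_Y$.
\end{proof}

\begin{rem}
Finiteness of $X$ serves only to ensure that $Y$ is finite.
The theorem therefore holds in any Dyer system, as soon as one of the $P_i$ is conjugate to $D_Z$ with $Z$ finite.
Some such hypothesis is necessary: Nuida \cite[Section 3]{Nuida} exhibits, in the Coxeter group of type $A_\infty$, a decreasing sequence of parabolic subgroups whose intersection is not parabolic.
\end{rem}


\end{document}
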